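\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rx}{\mathbb R^\times}
\newcommand{\sT}{\mathsf T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\xd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\DO}{\operatorname{DO}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Linear contact structures and first jet bundles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski proved that every linear contact structure is the canonical one on the first jet
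bundle of a line bundle. We give a short proof. A linear 1-form $\alpha$ on a vector bundle can
be written as $\xd z-\xd x^a p_a$, where $z$ is its contraction with the Euler vector field. The
contact condition on the zero section says that $z,p_a$ are fibre coordinates, and the Leibniz
rule says that they transform as a first jet. The argument covers supermanifolds, both parities,
and nontrivial line bundles. The remaining parts of the theorem, on contact $n$-vector bundles
and on linear principal Poisson $\Rx$-bundles, are read off from the same coordinates.
\end{abstract}

\section{Introduction}

Cotangent bundles are the basic models of symplectic geometry, and linearity singles them out: a
vector bundle with a linear symplectic form is the cotangent bundle of its base. Versions of this
fact go back to Nagano \cite{Na} and to Konieczna and Urba\'nski \cite{KU}. Roytenberg \cite{Roy}
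proved it for N-manifolds of degree one, and Grabowski and Rotkiewicz \cite[Theorem 6.1]{GR} for
$n$-vector bundles.

In 2011 Grabowski \cite{Gr} found the contact counterpart. The linear contact structures, even or
odd, are precisely the canonical structures on the bundles $\sJ^1L$ of first jets of line bundles
$L$. In its complete form the result consists of Theorem 9.1, Corollary 9.1 and Theorem 9.2 of
\cite{Gr} (we use the numbering of the arXiv version). It includes a description by cotangent
bundles of principal $\Rx$-bundles, an $n$-linear version, and a criterion for a linear principal
Poisson structure to be symplectic. Our aim is to prove all of this by an elementary computation.
We take the definitions from \cite{Gr}, but none of its results.

We know three earlier routes to the classification. The first is that of \cite{Gr}. One replaces
the contact structure by its symplectization, identifies the latter with a cotangent bundle, and
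then recognizes its quotient by $\Rx$ as a jet bundle. The middle step uses either the theory of
Kirillov algebroids or, more briefly, the symplectic classification of \cite{GR}. The second
route is due to Mehta \cite{Me}, for N-manifolds with a global contact form. He divides by the Reeb
vector field and applies Roytenberg's theorem to the quotient; as he points out, this splitting
does not patch when the form is only local. The third is due to Vitagliano \cite{Vi}, who treats
N-manifolds of degree one and arbitrary $L$ by means of a general theorem reconstructing
vector-valued forms from their Spencer data. There is also a recent local Darboux theory of
homogeneous Pfaffian forms \cite{GL}, based on homogeneous Frobenius and Poincar\'e theorems.

The main observation of this note is that a linear contact form is \emph{already written} in
Darboux coordinates. If $\Delta$ is the Euler vector field and $z=i_\Delta\alpha$, then
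$$\alpha=\xd z-\xd x^a\,p_a\,,$$
and the functions $(x^a,z,p_a)$ are the required isomorphism onto $\sJ^1L$. Checking this takes
one remark from linear algebra and one use of the Leibniz rule. No bracket, Reeb vector field,
quotient, reconstruction theorem or symplectic classification is needed. The cotangent bundle
appears afterwards, as a consequence.

The ingredients are not ours. For ordinary manifolds the displayed decomposition is the case of
1-forms in the description of linear forms by Bursztyn and Cabrera \cite[Section 2.2]{BC}. The
function $z$ is Mehta's Euler function, and he also subtracts its differential from $\alpha$. The
resulting map into $\sJ^1L$ is the one attached to a linear form in the theory of Spencer
operators and relative connections \cite{CSS,CCS}, which is also the setting of \cite{Vi}. The
1-form $\lambda$ of Section 4 is the usual Liouville form of the symplectic theory, and the maps
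$\Upsilon$ and $\rho^1$ of Section 5 come from \cite{Gr}. Our contribution is the shortened
argument, which yields:

-- the classification of even and odd linear contact structures (Theorem \ref{main});

-- its cotangent and $n$-linear forms (Theorem \ref{nlin} and Corollary \ref{cor});

-- the Poisson criterion, with the isomorphism specified in \cite{Gr} (Theorem \ref{poisson}).

\medskip
Section 2 fixes the terminology, and Section 3 contains the proof of the classification.
Sections 4 and 5 translate it into the language of principal bundles and of brackets.

\section{Rudiments of linear contact geometry}

\subsection{Vector bundles and weights}
All manifolds are smooth supermanifolds, and $g$ denotes the parity. We use only the elementary
calculus on them \cite{DM,Ko}. Derivatives are left derivatives, $\xd f=\xd x^a\,\pa_af$, and
$\xd x^a$ commutes as an element of parity $g(x^a)+1$. When we call a form even or odd, the symbols
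$\xd$ are not counted. A matrix of functions is invertible if and only if its value at every
point of the body is invertible. Throughout, $\ve\in\mathbb Z_2$ is a fixed parity.

Let $\tau:E\to M$ be a vector bundle with local coordinates $(x^a,y^i)$, homotheties
$h_s(x,y)=(x,sy)$ and Euler vector field $\Delta=y^i\pa_{y^i}$. A function or a form $K$ has
\emph{weight} $w$ if $h_s^*K=s^wK$ for all $s\ne0$. Letting $s\to0$, we see that functions of
negative weight vanish and functions of weight 0 are basic. Differentiating at $s=0$, we see that
functions of weight 1 are linear in $y$. So a 1-form of weight 1 reads
\begin{equation}\label{lin}
\alpha=\xd y^i\,a_i(x)+\xd x^a\,b_a(x,y)\,,\qquad b_a\ \text{linear in }y\,.
\end{equation}

\subsection{Contact structures and first jets}
\begin{definition}
A nowhere-vanishing 1-form $\alpha$ of parity $\ve$ on $E$ is a \emph{contact form} if
$\xd(t\alpha)$ is nondegenerate on $\Rx\times E$, where $t$ is the coordinate on
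$\Rx=\R\setminus\{0\}$. A \emph{contact structure} of parity $\ve$ is a rank-one module $C$ of
1-forms, locally generated by such forms. It is \emph{linear} if it has generators of weight 1 on
sets $\tau^{-1}(U)$ covering $E$.\footnote{It is the same to ask for generators with
$\pounds_\Delta\alpha=\alpha$ on arbitrary small open sets. Then $h_s$ preserves $C$ for $s>0$,
and a generator near the zero section has the form (\ref{lin}), so it extends along the fibres.
The extension generates $C$, because for small $s$ the map $h_s$ takes any given point into the
original domain.}
\end{definition}

A line bundle $L\to M$ of parity $\ve$ has local fibre coordinates $z$ of parity $\ve$, related by
$z'=\psi z$ with $\psi$ an even invertible function on $M$. Its first jet bundle $\sJ^1L$ has
coordinates $(x^a,z,p_a)$, the jet of a section $z=f$ being given by $\xd x^a p_a=\xd f$. Thus
$\xd x^ap_a$ does not depend on the coordinates in $M$, and a change of trivialization acts by
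\begin{equation}\label{jet}
z'=\psi z\,,\qquad \xd x^a\,p'_a=\psi\,\xd x^a\,p_a+\xd\psi\,z\,.
\end{equation}
By (\ref{jet}), the \emph{Cartan forms} $\theta=\xd z-\xd x^a\,p_a$ satisfy $\theta'=\psi\theta$.
They generate a module $C_L$, the \emph{canonical structure} on $\sJ^1L$.

\section{Linear contact structures}

\begin{theorem}\label{main}
For each line bundle $L$ of parity $\ve$, the module $C_L$ is a linear contact structure of
parity $\ve$. Conversely, a linear contact structure $C$ of parity $\ve$ on $E\to M$ canonically
determines a line bundle $L\to M$ of parity $\ve$ and a vector bundle isomorphism
$\Phi:E\to\sJ^1L$ over $M$ which takes $C$ to $C_L$.
\end{theorem}

\begin{proof}
\emph{The coordinates.} Let $\alpha$ be a 1-form of weight 1 and parity $\ve$ over a chart of
$M$, written as in (\ref{lin}), and put $z=i_\Delta\alpha=y^ia_i(x)$. The form $\xd z-\alpha$ has
weight 1 and contains no $\xd y^i$. Hence
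\begin{equation}\label{key}
\alpha=\xd z-\xd x^a\,p_a
\end{equation}
with uniquely determined linear functions $p_a$.

\smallskip
\emph{The form $\alpha$ is contact if and only if $(z,p_a)$ is a system of fibre coordinates.}
With $(q^A)=(t,x^a)$ and $(\pi_A)=(z,tp_a)$, identity (\ref{key}) gives
\begin{equation}\label{darboux}
t\alpha=\xd(tz)-\xd q^A\,\pi_A\,,\qquad
\xd(t\alpha)=\sum_A(-1)^{g(q^A)}\,\xd q^A\,\xd\pi_A\,.
\end{equation}
If $(z,p_a)$ are fibre coordinates, then $\alpha$ vanishes nowhere and $(q,\pi)$ are coordinates
on $\Rx\times E$, so $\xd(t\alpha)$ is nondegenerate. In particular, Cartan forms are contact,
which proves the first assertion. For the converse, take a point with $t=1$, $y=0$. There the
$\xd\pi_A$ are combinations of the $\xd y^i$ alone. So the complementary subspaces $\{\xd y=0\}$
and $\{\xd q=0\}$ of the tangent space are both isotropic, and $\xd(t\alpha)$ pairs them, up to
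signs, by the matrix $\pa(z,p)/\pa y$. If $\xd(t\alpha)$ is nondegenerate, this pairing is perfect.
The matrix, which depends only on $x$, is therefore square and invertible.

\smallskip
\emph{The transition rules.} Let $\alpha$ and $\alpha'=\psi\alpha$ be two generators of $C$ of
weight 1. The even invertible function $\psi$ has weight 0, so it is basic. These functions form a
cocycle on $M$ and define a line bundle $L$ of parity $\ve$. Moreover,
$$z'=i_\Delta(\psi\alpha)=\psi z\,,\qquad
\xd x^a\,p'_a=\xd(\psi z)-\psi\alpha=\psi\,\xd x^a\,p_a+\xd\psi\,z\,.$$
This is (\ref{jet}). Also $\xd x^ap_a=\xd z-\alpha$ does not depend on the coordinates in $M$. The
local isomorphisms $(x,y)\mapsto(x,z,p)$ thus glue to an isomorphism $\Phi:E\to\sJ^1L$, and
(\ref{key}) says that $\Phi^*\theta=\alpha$. Since we have used all generators of weight 1, no
choice has been made.
\end{proof}

\begin{remark}
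The line bundle is unique up to isomorphism. Indeed, if $(E,C)\simeq(\sJ^1L',C_{L'})$ over $M$,
then the Cartan forms of $L'$ are among the generators above, and their cocycle is that of $L'$.
\end{remark}

\section{Contact $n$-vector bundles}

\subsection{Principal $\Rx$-bundles}
An \emph{$n$-vector bundle} is a manifold with $n$ commuting vector bundle structures
$h^1,\dots,h^n$ and an atlas of invariant charts whose coordinates have weight 0 or 1 for each of
them. It is a \emph{contact $n$-vector bundle} if it carries a contact structure generated, on
invariant charts, by forms of weight 1 for all $h^j$.

\begin{definition}
An \emph{$n$-linear principal $\Rx$-bundle} is an $n$-vector bundle $P$ with a principal
$\Rx$-action $h^0$ commuting with $h^1,\dots,h^n$. It is \emph{symplectic} of parity $\ve$ if it
carries a symplectic form $\omega$ of parity $\ve$ and of weight 1 for each of $h^0,\dots,h^n$.
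\end{definition}

We first check that these are two descriptions of one object. Write $\Delta^j$ for the generator
of $h^j$, and let $r=h^1_0\circ\dots\circ h^n_0$. The pull-back by $r$ of a local fibre coordinate
of the principal bundle is again a fibre coordinate $t$, now invariant under $h^1,\dots,h^n$. The
domains of such coordinates cover $P$. Each domain is a product $\Rx\times\{t=1\}$, with $h^0$
acting on the first factor and the other $h^j$ on the second. The second factor is the
restriction of the $n$-vector bundle $P$ to a hypersurface in $r(P)$. Hence $E=P/\Rx$ is an
$n$-vector bundle.

If $P$ is symplectic, then $i_{\Delta^0}\omega$ is annihilated by $i_{\Delta^0}$ and has weight 1
for all the actions. So it equals $t\alpha$ for a local 1-form $\alpha$ on $E$, of weight 1 for
$h^1,\dots,h^n$. Cartan's formula gives
$$\omega=\pounds_{\Delta^0}\omega=\xd(t\alpha)\,.$$
Thus $\alpha=i_{\pa_t}\omega$ is a contact form. As $t\alpha$ does not depend on the choice of $t$,
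these forms generate a contact structure $C$ on $E$. Conversely, given $C$, glue the products of
$\Rx$ with the domains of its generators by the rule $t'\alpha'=t\alpha$. The ratios of
generators have weight 0, so the actions $h^j$ and the forms $\xd(t\alpha)$ glue as well. We obtain
an $n$-linear symplectic principal $\Rx$-bundle $C^\times$, and the two constructions are inverse
to each other.

\subsection{Cotangent bundles}
Let $\sT^*_\ve Q$ stand for $\sT^*Q$ if $\ve=0$ and for $\Pi\sT^*Q$ if $\ve=1$. It carries the
Liouville form $\lambda_Q=\xd q^A\pi_A$ and the symplectic form $\omega_Q=-\xd\lambda_Q$. (The
opposite sign convention differs by multiplying the fibres by $-1$.) The \emph{phase lift} of an
action $\bar h$ on $Q$ is $s\cdot(\sT\bar h_{1/s})^*$, $s\neq0$. It is the only map which covers
$\bar h_s$ and multiplies $\lambda_Q$ by $s$, since this condition determines the pull-backs of
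the $\pi_A$. If $q^A$ has weight $w_A$, then $\pi_A$ gets weight $1-w_A$.

\begin{theorem}\label{nlin}
{\rm(a)} Let $Q$ be an $(n-1)$-linear principal $\Rx$-bundle. Then $(\sT^*_\ve Q,\omega_Q)$, with
the phase lifts and its own homotheties, is an $n$-linear symplectic principal $\Rx$-bundle of
parity $\ve$.

{\rm(b)} Let $(P,\omega)$ be an $n$-linear symplectic principal $\Rx$-bundle of parity $\ve$, and
let $1\le i\le n$. Put $Q_i=h^i_0(P)$, and let $L_i$ be the line bundle of parity $\ve$ whose
sections are the functions on $Q_i$ of weight 1 for $h^0$. There are canonical isomorphisms
$$(P,\omega)\simeq(\sT^*_\ve Q_i,\omega_{Q_i})\,,\qquad (P/\Rx,C)\simeq(\sJ^1L_i,C_{L_i})\,.$$
The first one takes $h^i$ to the homotheties, and each $h^j$, $j\ne i$, to the phase lift of its
restriction to $Q_i$. In particular, all the $\sT^*_\ve Q_i$ are canonically isomorphic, and so
are all the $\sJ^1L_i$.
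\end{theorem}

\begin{proof}
(a) In coordinates $(q^A)=(t,x^a)$ as in Section 4.1, all the weights $w_A$ and $1-w_A$ are 0 or
1, and $\lambda_Q$ has weight 1 for every action. The coordinate $t$ trivializes the lift of
$h^0$.

(b) The submanifold $Q_i$ is cut out by the coordinates of weight 1 for $h^i$, so it is an
$(n-1)$-linear principal $\Rx$-bundle. Apply Theorem \ref{main} to $E=P/\Rx$ with the structure
$h^i$. We get $E\simeq\sJ^1L$ and coordinates $(t,x^a,z,p_a)$ on $P$, where $(t,x^a)$ are
coordinates on $Q_i$. If $\alpha'=\psi\alpha$, then $t'=t/\psi$ and $z'=\psi z$. So a section
$z=f$ of $L$ is the same as the function $tf$ on $Q_i$, that is, $L=L_i$.

The form $t\alpha$ and the function $tz=i_{\Delta^i}(t\alpha)$ are globally defined, and have
weight 1 for all the actions. By (\ref{darboux}), the same holds for
$$\lambda=\xd(tz)-t\alpha=\xd q^A\,\pi_A\,,$$
and $\omega=-\xd\lambda$. Since $\xd q^A\pi_A$ is independent of the chart, the fibre coordinates
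$\pi_A$ of $P\to Q_i$ transform as momenta. They identify $(P,\lambda)$ with
$(\sT^*_\ve Q_i,\lambda_{Q_i})$ as a vector bundle over $Q_i$. For $j\ne i$ and $s\ne0$, the map
$h^j_s$ covers its restriction to $Q_i$ and multiplies $\lambda$ by $s$, so it is the phase lift.
For $j>0$ the case $s=0$ follows by continuity.
\end{proof}

For $n=1$ we obtain the following, where $(L^*)^\times$ is the principal $\Rx$-bundle whose
functions of weight 1 are the sections of $L$.

\begin{corollary}\label{cor}
There is a canonical isomorphism $C_L^\times\simeq\sT^*_\ve(L^*)^\times$. The linear contact
structures of parity $\ve$, viewed as symplectic principal bundles, are precisely the bundles
$\sT^*_\ve Q$ with $Q$ a principal $\Rx$-bundle.
\end{corollary}

\section{Brackets}

An invertible Poisson tensor $\cJ$ corresponds to a symplectic form $\omega=\cJ^{-1}$. We fix the
signs by $\{F,G\}=X_F(G)$ and $i_{X_F}\omega=(-1)^{g(X_F)}\xd F$.

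Let $P$ be a linear principal $\Rx$-bundle, and put $E=P/\Rx$, $Q=h^1_0(P)$, $M=Q/\Rx$. The local
form in Section 4.1 shows that $P=Q\times_ME$. Suppose that $P$ is a \emph{linear principal
Poisson $\Rx$-bundle}: it carries a Poisson tensor $\cJ$ of parity $\ve$ whose bracket lowers
both weights by one. Denote by $\A^{(k,l)}$ the functions of weight $k$ for $h^0$ and $l$ for
$h^1$. Then
$$\A^{(0,0)}=C^\infty(M)\,,\quad \A^{(1,0)}=\Sec(L)\,,\quad \A^{(0,1)}=\Sec(E^*)\,,\quad
\A^{(1,1)}=\Sec(L\otimes E^*)\,,$$
where $L$ is the line bundle of parity $\ve$ with $Q=(L^*)^\times$. For $\sigma\in\A^{(0,1)}$ and
$u\in\A^{(1,1)}$ we have first-order differential operators
$$\Upsilon(\sigma)=\{\sigma,\cdot\}:\Sec(L)\to C^\infty(M)\,,\qquad
\rho^1(u)=\{u,\cdot\}:\Sec(L)\to\Sec(L)\,.$$
The bracket of two functions on $Q$ has weight $-1$ for $h^1$, so it vanishes. By the Leibniz rule,
$\Upsilon$ and $\rho^1$ are therefore $C^\infty(M)$-linear, and
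$\rho^1(t\sigma)=t\,\Upsilon(\sigma)$. In other words, they are vector bundle morphisms
\begin{equation}\label{rho}
\Upsilon:E^*\to(\sJ^1L)^*\,,\qquad
\rho^1=\id_L\otimes\Upsilon:L\otimes E^*\to L\otimes(\sJ^1L)^*=\DO^1(L,L)\,.
\end{equation}
The bracket on $\A^{(1,1)}$ makes $L\otimes E^*$ a Lie algebroid, with the anchor
$u\mapsto\{u,\cdot\}|_{C^\infty(M)}$. This anchor is the symbol of $\rho^1(u)$ by the Leibniz
rule, and $\rho^1$ takes brackets to commutators by the Jacobi identity. So $\rho^1$ is a morphism
of Lie algebroids.

\begin{theorem}\label{poisson}
The following conditions on a linear principal Poisson $\Rx$-bundle $(P,\cJ)$ are equivalent:
\begin{itemize}
\item[\rm(i)] $\cJ$ is invertible;
\item[\rm(ii)] $\Upsilon$ is an isomorphism of vector bundles;
\item[\rm(iii)] $\rho^1$ is an isomorphism of Lie algebroids.
\end{itemize}
When they hold, $(P,\cJ^{-1})$ is a linear symplectic principal $\Rx$-bundle, and
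$$\widetilde\Upsilon=\id_Q\times\Upsilon^*:\ C_L^\times=Q\times_M\sJ^1L\longrightarrow Q\times_ME=P$$
is an isomorphism of such bundles.
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by (\ref{rho}). In the coordinates $(q^A)=(t,x^a)$ and
$y^i$, the matrix of brackets is
$$\begin{pmatrix}0&B'\\ B&D\end{pmatrix},\qquad B=\big(\{y^i,q^A\}\big)\,,\quad
D=\big(\{y^i,y^j\}\big)\,.$$
Here $B$ depends only on $q$, the block $B'$ is its transpose up to signs, and $D$ is linear in
$y$. If this matrix is invertible, then setting $y=0$ shows that $B$ is invertible. If $B$ is
invertible, then so is the matrix, being block triangular. Since
$$\Upsilon(y^i)(tf)=\{y^i,t\}\,f+t\,\{y^i,x^a\}\,\pa_af\,,$$
the matrix of $\Upsilon$ is $B$ with some columns multiplied by $t$. Hence (i) and (ii) are
equivalent.

Assume (i). The form $\omega=\cJ^{-1}$ has weight 1 for both actions. By Theorem \ref{nlin} we
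have coordinates $(t,x^a,z,p_a)$ on $P$ in which $\omega=\xd\big(t(\xd z-\xd x^ap_a)\big)$, so
$\id_Q\times\Phi:P\to C_L^\times$ is an isomorphism of linear symplectic principal bundles.
Formula (\ref{darboux}) shows that $X_{\pi_A}=\pa/\pa q^A$ in the coordinates $(q,\pi)$, whence
$$\Upsilon(z)(tf)=f\,,\qquad \Upsilon(p_a)(tf)=\pa_af\,.$$
So $\Upsilon$ sends the linear functions $z,p_a$ on $E$ to the jet coordinates of the same names.
This means that $\Upsilon^*=\Phi^{-1}$, and $\widetilde\Upsilon$ is the inverse of
$\id_Q\times\Phi$.
\end{proof}

\end{document}
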